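\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
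\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fiber}{Fiber}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Barc}{Bar}
\DeclareMathOperator*{\colim}{colim}

\title[Motivic d\'evissage]{Motivic d\'evissage and its duality with nil-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a field Quillen's d\'evissage theorem holds for every finitary $\A^1$-invariant localizing invariant, provided that both abelian categories have finite global dimension and the smaller one is smooth. For the same invariants we construct the Gysin triangle of a smooth noncommutative hypersurface, and we prove Quillen's theorem on filtered rings whenever the associated graded algebra has finite Hochschild dimension. Nothing is assumed to be commutative or noetherian.

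These results come from a duality theorem. For an $\A^1$-invariant localizing motive $N$, the covariant invariant defined by $N$ is nil-invariant on Artinian dg algebras if and only if the contravariant one satisfies d\'evissage, and vice versa. This accounts for the analogy between d\'evissage and nil-invariance observed by Efimov. The case of infinite global dimension is reduced to one vanishing statement for $KH$, which we leave open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$. The subject of this paper is the class of localizing invariants $E$ of $k$-linear stable categories which are $\A^1$-invariant and finitary, i.e.\ commute with filtered colimits. It contains Weibel's homotopy $K$-theory $KH$ \cite{Wei89}, the functors $KH(\cT\otimes_k-)$ for arbitrary dg categories $\cT$, and, for $k=\mathbb{C}$, Blanc's topological $K$-theory \cite{Bla16}. All of them factor through a universal invariant $\cU:\Cat_k\to\Mot$. For a dg algebra $A$ we write $E(A)=E(\Perf(A))$, and for a small abelian category $\cA$ we write $E(\cA)=E(D^b(\cA))$.

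Efimov \cite{E26} proved that $KH$ satisfies the theorem of the heart and d\'evissage. His argument, like Quillen's \cite{Qui73}, depends on features of $K$-theory that a general $E$ does not have. He also noticed that his statements mirror the nil-invariance theorems for connective ring spectra under the reflection $j\mapsto -1-j$ of degrees, and he left this unexplained. We identify a duality behind the analogy, and use it to prove d\'evissage for all $E$ at once.

In the next three theorems $E$ is any finitary $\A^1$-invariant localizing invariant over $k$. They are consequences of Theorem \ref{th:main}.

\begin{theo}\label{th:devissage_intro}
Let $\cB\subset\cA$ be a full exact $k$-linear embedding of small abelian categories of finite global dimension, such that every object of $\cA$ has a finite filtration with subquotients in $\cB$. Suppose that either $D^b(\cB)$ is smooth over $k$, or $\cB$ is semisimple and the endomorphism algebras of its simple objects are finite-dimensional and separable. Then $E(\cB)\xto{\sim}E(\cA)$.
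\end{theo}

We say that an associative $k$-algebra $B$ has \emph{finite Hochschild dimension} if it has finite flat dimension over $B\otimes_kB^{op}$.

\begin{theo}\label{th:gysin_intro}
Let $A$ be an associative $k$-algebra and let $\lambda\in A$ be a non-zero-divisor with $A\lambda=\lambda A$. If $A/\lambda$ has finite Hochschild dimension, then restriction of scalars and localization give a cofiber sequence
\[
E(A/\lambda)\to E(A)\to E(A[\lambda^{-1}]).
\]
\end{theo}

\begin{theo}\label{th:filtered_intro}
Let $A$ be an associative $k$-algebra with an exhaustive multiplicative filtration $F_0A\subset F_1A\subset\dots$. If $\gr A$ has finite Hochschild dimension, then $E(F_0A)\xto{\sim}E(A)$.
\end{theo}

For example, $KH(\cT)\simeq KH(\cT\otimes U\mathfrak{g})$ for every dg category $\cT$ and every finite-dimensional Lie algebra $\mathfrak{g}$. The same holds with a Weyl algebra in place of $U\mathfrak{g}$.

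We now describe the duality. Let $\bK=k^s$ for some $s\geq1$. We consider two kinds of dg algebras over $\bK$ with finite-dimensional total homology (Definition \ref{def:artinian}). The \emph{connective Artinian} algebras $R$ are the connective nilpotent thickenings of $\bK$. The \emph{coconnective Artinian} algebras $\Lambda$ are those for which $\Lambda/\bK$ lies in degrees $\leq-1$. We call an invariant \emph{nil-invariant} if it inverts all the maps $\bK\to R$, and we say that it \emph{satisfies d\'evissage} if it inverts all the maps $\bK\to\Lambda$. By Theorem \ref{th:reduction}, for a finitary localizing invariant the second property implies d\'evissage over every smooth base.

A motive $N\in\Mot$ defines a covariant and a contravariant invariant:
\[
KH_N(\cT)=\Hom(\one,\cU(\cT)\otimes N),\qquad KH^N(\cT)=\Hom(\cU(\cT),N).
\]

\begin{theo}\label{th:duality_intro}
Let $N\in\Mot$.
\begin{enumerate}
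\item $KH_N$ is nil-invariant if and only if $KH^N$ satisfies d\'evissage.
\item $KH_N$ satisfies d\'evissage if and only if $KH^N$ is nil-invariant.
\end{enumerate}
\end{theo}

The mechanism is Koszul duality, which exchanges the two kinds of Artinian algebras. An element of degree $j$ in the augmentation ideal gives an element of degree $-1-j$ in the Koszul dual algebra, which is the reflection mentioned above.

If $N$ is the motive of a connective algebra, then $KH_N$ is nil-invariant by the theorems of Weibel and Land--Tamme. So the cone $M$ of a d\'evissage map has no non-zero morphisms to such motives. In Theorems \ref{th:devissage_intro}--\ref{th:filtered_intro} the motive $M$ is itself built from connective algebras, and therefore $M=0$. This proof does not use Quillen's d\'evissage theorem, even when $E=KH$. In the other direction, Efimov's theorem and part (ii) show that the reduced motive of a connective Artinian algebra has no non-zero morphisms to the motive of a category with a bounded $t$-structure (Corollary \ref{cor:orthogonality}).

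Our results do not contain those of \cite{E26}. They apply to all invariants, but only over a field and under finiteness assumptions. Smoothness cannot be weakened to regularity (Example \ref{ex:imperfect}). We have not been able to decide whether finite global dimension is needed. By Corollary \ref{cor:equivalence}, a positive answer to the following question would remove this assumption, and it is equivalent to the nil-invariance of every $E$.

\begin{ques}\label{ques:main}
Let $R$ be a connective Artinian algebra over $\bK$ and $\Lambda$ a coconnective Artinian algebra over $\bK'$. Is the map $KH(\bK\otimes\bK')\to KH(R\otimes\Lambda)$ an equivalence?
\end{ques}

We recall the earlier work. For $K$-theory of noetherian rings and categories, Theorems \ref{th:devissage_intro}--\ref{th:filtered_intro} are due to Quillen \cite{Qui73}. Burklund and Levy \cite{BL} recast d\'evissage as invariance under what we call coconnective extensions. For general $E$, the Gysin triangle of a pair of smooth schemes is due to Tabuada and Van den Bergh \cite{TVdB}. The analogue of Theorem \ref{th:filtered_intro} for periodic cyclic homology in characteristic zero is due to Block \cite{Blo87}, and Cuntz \cite{Cun05} treated the Weyl algebra in bivariant $K$-theory of locally convex algebras.

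Several of our tools are taken from Efimov's papers. Deformed tensor algebras and the approximation of a monad by them come from \cite{E25,E26}. Proposition \ref{prop:koszul} is an explicit Koszul-dual form of his method of computing morphisms of motives by trace-class functors \cite{E25}, where the $K$-homology of proper connective algebras is also computed. Lemma \ref{lem:rotation} extends a short exact sequence from \cite{E26}, and it is close in spirit to the constructions of Waldhausen \cite{Wal78} and Land--Tamme \cite{LT23}. To treat abelian categories of finite global dimension we use a theorem of Levy and Sosnilo \cite{LS25}.

The paper is organized as follows. Section \ref{sec:prelim} collects the definitions and the results which we quote. In Section \ref{sec:reduction} we reduce d\'evissage over a smooth base to the case of coconnective Artinian algebras. In Section \ref{sec:duality} we prove Theorem \ref{th:duality_intro}. In Section \ref{sec:devissage} we deduce the main theorem and its applications. Section \ref{sec:sharpness} discusses the assumptions.

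\medskip
\noindent{\bf Convention.} {\it Categories are $k$-linear $\infty$-categories, the grading is homological, and $\Hom$ denotes the mapping spectrum. Functors and monads on presentable stable categories are $k$-linear and preserve colimits. A right adjoint of $F$ is denoted by $F^R$. For a compactly generated category $\cC$ we put $E(\cC)=E(\cC^{\omega})$.}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reminder on motives}

Let $\Cat_k$ be the category of small idempotent-complete $k$-linear stable categories. A localizing invariant is a functor from $\Cat_k$ to a cocomplete stable category which sends short exact sequences to cofiber sequences. Let $\cU:\Cat_k\to\Mot$ be the universal finitary $\A^1$-invariant localizing invariant with a presentable target; the invariants $E$ of the introduction are understood to have presentable targets. We use the following known results.

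\begin{enumerate}[label=(M\arabic*),ref=(M\arabic*)]
\item\label{M1} The category $\Mot$ is presentably symmetric monoidal and $\cU$ is symmetric monoidal. The functor $KH(-):=\Hom(\one,-)$ on $\Mot$ preserves colimits, and $KH(\cU(\cT))$ is the homotopy $K$-theory of $\cT$. See \cite{Tab15} and \cite[Theorem 8.1, Corollary 8.3]{E25}.
\item\label{M2} If a map $W\to W'$ of connective dg $k$-algebras is surjective on $H_0$ with nilpotent kernel, then $KH(W)\xto{\sim}KH(W')$. See \cite{Wei89} and \cite[Corollary 3.5, Proposition 3.14]{LT19}.
\item\label{M3} Let $\cA$ be a small abelian category with $\Ext^i_{\cA}=0$ for $i\gg0$. Then there is a finite exact complex of stable categories $0\to D^b(\cA)\to\cT_0\to\dots\to\cT_n\to0$ in which each $\cT_i$ is the category of perfect modules over a connective ring. This is the resolution of a $c$-category from \cite{LS25}. It is built from ind-completions and Verdier quotients, so it is $k$-linear when $\cA$ is.
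\end{enumerate}

The next term is borrowed from Konovalov \cite{Kon26}, who uses the thick closure and does not impose $\A^1$-invariance.

\begin{defi}
A motive is \emph{weakly geometric} if it lies in the localizing subcategory of $\Mot$ generated by the motives of connective dg $k$-algebras.
\end{defi}

By \ref{M3}, the motive of an abelian category of finite global dimension is weakly geometric.

\subsection{Coconnective extensions}

By a \emph{category with a $t$-structure} we mean a compactly generated stable category $\cC$ with an accessible $t$-structure such that $\cC_{\leq0}$ is closed under filtered colimits. A functor $F:\cC\to\cD$ between such categories has \emph{amplitude $\leq m$} if $F(\cC_{\leq0})\subset\cD_{\leq m}$. Thus amplitude $\leq0$ means left $t$-exact. The functors of amplitude $\leq m$ are closed under extensions and filtered colimits.

For a monad $A$ on $\cC$ we put $\bar A=\Cone(\Id\to A)$. The category $\Mod_A(\cC)$ is compactly generated. We give it the $t$-structure whose coconnective objects are the modules with underlying object in $\cC_{\leq0}$. The forgetful functor is then left $t$-exact, and so is the free functor if $A$ is left $t$-exact. Conversely, if $\Phi:\cC\to\cD$ preserves compact objects and its image generates $\cD$, then $\cD\simeq\Mod_{\Phi^R\Phi}(\cC)$ by the Barr--Beck--Lurie theorem.

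\begin{defi}
A \emph{coconnective extension} of $\cC$ is a functor equivalent to the free functor $\cC\to\Mod_A(\cC)$, where $\bar A$ has amplitude $\leq-1$.
\end{defi}

\begin{defi}
A category with a $t$-structure $\cC$ is \emph{$t$-smooth} if for some $d\geq0$ the functor $\Sigma^{-d}\Id_{\cC}$ belongs to the smallest class of endofunctors which is closed under extensions and filtered colimits and contains all compositions $\cC\to D(k)\to\cC$ of two left $t$-exact functors.
\end{defi}

This class is closed under retracts, since a retract is a sequential colimit along an idempotent.

\begin{prop}\label{prop:t_smooth}
The following categories, with their standard $t$-structures, are $t$-smooth.
\begin{enumerate}
\item\label{smooth_ring} $D(B)$, where $B$ is an associative algebra of finite Hochschild dimension. If $B$ is $\Z$-graded, then also the derived category $D^{\gr}(B)$ of graded modules.
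\item\label{smooth_cat} $\Ind(\cT)$, where $\cT\in\Cat_k$ is smooth and has a bounded $t$-structure.
\item\label{smooth_ss} $\Ind(D^b(\cB))$, where $\cB$ is semisimple and its simple objects have finite-dimensional separable endomorphism algebras.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{smooth_ring} The bimodule $B$ has a finite filtration with subquotients $\Sigma^jP_j$, $0\leq j\leq d$, where the $P_j$ are flat bimodules. By Lazard's theorem each $P_j$ is a filtered colimit of finite free bimodules. The free bimodule of rank one acts as the forgetful functor to $D(k)$ followed by $B\otimes_k-$, and both functors are $t$-exact. In the graded case we use a graded flat resolution. A free graded bimodule of rank one acts as a direct sum of the functors $M\mapsto B(i)\otimes_kM_j$, which have the required form.

\ref{smooth_cat} Choose a generator $x\in\cT_{[-a,a]}$. The functors $Y=\Hom(\Sigma^ax,-)$ and $X=\Sigma^{-a}x\otimes_k-$ are left $t$-exact. By smoothness $\Id$ is a retract of a finite extension of shifts of $XY$.

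\ref{smooth_ss} The identity is the direct sum of the projections onto the categories $D(\Delta)$, where $\Delta$ runs through the endomorphism algebras of the simple objects. By separability the bimodule $\Delta$ is a retract of $\Delta\otimes_k\Delta$.
\end{proof}

\subsection{Reminder on deformed tensor algebras}

Let $G$ be an endofunctor of $\cC$ with a map $\varphi:G\to\Sigma\Id$. We denote by $\cC\la G,\varphi\ra$ the category of pairs $(c,h)$, where $c\in\cC$ and $h$ is a null-homotopy of $\varphi_c:Gc\to\Sigma c$. It is the category of modules over the deformed tensor algebra $T(G,\varphi)$, the free monad on the pointed endofunctor $\Id\to\Fiber(\varphi)$. This monad has an exhaustive filtration with
\begin{equation}\label{eq:filtration}
\Fil_0=\Id,\qquad \Fil_1=\Fiber(\varphi),\qquad \gr_m=G^{\circ m},
\end{equation}
see \cite[Section 1.9]{E25}. The construction $T$ is a left adjoint, so it preserves filtered colimits of pairs $(G,\varphi)$.

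We need the approximation procedure of \cite{E26}. Let $A$ be a monad on $\cC$, and put $\cD=\Mod_A(\cC)$ and $\cC_0=\cC$. Given $\Phi_i:\cC_i\to\cD$, put $A_i=\Phi_i^R\Phi_i$ and
\begin{equation}\label{eq:approximation}
\cC_{i+1}=\cC_i\la\bar A_i,\varphi_i\ra,
\end{equation}
where $\varphi_i:\bar A_i\to\Sigma\Id$ is the connecting map. The functor $\Phi_{i+1}$ is induced by the map of monads $T(\bar A_i,\varphi_i)\to A_i$ which is the identity on $\Fil_1=A_i$. Then $\colim_i\cC_i\simeq\cD$. Indeed, let $S_i$ be the monad of $\cC\to\cC_i$. The transition map of underlying functors factors as $S_i\to A\to S_{i+1}$, and the composition $A\to S_{i+1}\to A$ is the identity. Hence $\colim_iS_i\simeq A$.

\subsection{Artinian dg algebras}

Let $\bK=k^s$. An algebra over $\bK$ is a dg $k$-algebra with a not necessarily central map from $\bK$, or equivalently a dg category with $s$ objects.

\begin{defi}\label{def:artinian}
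Let $A$ be an algebra over $\bK$ with finite-dimensional total homology. It is \emph{connective Artinian} if it is connective and has an augmentation $A\to\bK$ such that the kernel of $H_0(A)\to\bK$ is nilpotent. It is \emph{coconnective Artinian} if $\Cone(\bK\to A)$ has homology only in degrees $\leq-1$.
\end{defi}

Both classes are closed under passing to the opposite algebra. Suppose that $\Cone(\bK\to A)$ lies in degrees $\leq-1$, with no finiteness assumption, and take a strictly unital minimal $A_{\infty}$-model $\bK\oplus A_+$. All operations on $A_+$ take values in degrees $\leq-2$, so $A$ is automatically augmented.

For an augmented $A$ we denote by $\Barc A=\bigoplus_{j\geq0}(\Sigma A_+)^{\otimes_{\bK}j}$ the bar construction of a minimal model, and by $\Omega$ the cobar construction. We use two standard facts \cite{LH03,Pos11}.

\begin{enumerate}[label=(K\arabic*),ref=(K\arabic*)]
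\item\label{K1} $\Omega\Barc A$ is equivalent to $A$ as an augmented algebra.
\item\label{K2} Let $C$ be a finite-dimensional conilpotent dg coalgebra over $\bK$. Then $\Omega C$ is smooth, $\bK$ is a perfect right $\Omega C$-module, and its endomorphism algebra is the linear dual $C^*$, up to passing to the opposite.
\end{enumerate}

\section{Reduction to Artinian algebras}\label{sec:reduction}

In this section we prove the following result, which does not require $\A^1$-invariance.

\begin{theo}\label{th:reduction}
Let $E$ be a finitary localizing invariant such that $E(\bK)\xto{\sim}E(\Lambda)$ for every $\bK$ and every coconnective Artinian algebra $\Lambda$ over $\bK$. Then $E$ inverts every coconnective extension of a $t$-smooth category.
\end{theo}

\subsection{The Rees construction}

Let $A$ be a dg algebra with an exhaustive multiplicative filtration by subcomplexes $0=F_{-1}\subset F_0\subset F_1\subset\dots$. Let $\cG$ be the category of perfect graded modules over the Rees algebra $\bigoplus_nF_n\lambda^n$. It is generated by free modules $P(i)$, $i\in\Z$, with $\Hom(P(i),P(j))=F_{j-i}$. Put $c_i=\Cone(\lambda:P(i-1)\to P(i))$, and let $\cK\subset\cG$ be the thick subcategory generated by the $c_i$. Inverting $\lambda$ gives a short exact sequence
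\begin{equation}\label{eq:rees}
0\to\cK\to\cG\to\Perf(A)\to0.
\end{equation}
Let $\sigma:\bigoplus_{i\in\Z}\Perf(F_0)\to\cK$ be the functor with components $c_i\otimes_{F_0}-$. The next lemma is the computation in Quillen's proof of \cite[Theorem 7]{Qui73}.

\begin{lemma}\label{lem:rees}
Let $E$ be a finitary localizing invariant. If $E(\sigma)$ is an equivalence, then so is $E(F_0)\to E(A)$.
\end{lemma}

\begin{proof}
The objects $P(i)$ give an infinite semi-orthogonal decomposition of $\cG$ into copies of $\Perf(F_0)$, so $E(\cG)=\bigoplus_{\Z}E(F_0)$. By additivity the composition of $E(\sigma)$ with $E(\cK)\to E(\cG)$ is the identity minus the shift. The inclusion of the summand with index $0$ identifies its cone with $E(F_0)$. Now apply $E$ to \eqref{eq:rees}.
\end{proof}

For the rest of the section $E$ is as in Theorem \ref{th:reduction}.

\begin{prop}\label{prop:base_k}
$E$ inverts every coconnective extension of $D(k)$.
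\end{prop}

\begin{proof}
Such an extension is given by a dg algebra $\Lambda$ with $\Cone(k\to\Lambda)$ in degrees $\leq-1$. The coalgebra $\Barc\Lambda$ lies in degrees $\leq0$ and is the filtered union of its finite-dimensional dg subcoalgebras $C$. By \ref{K1} and finitarity we may assume that $\Lambda=\Omega C$.

The conilpotency filtration of $C$ induces a multiplicative filtration on $\Lambda$. We have $F_0=k$, and for $w>0$ the complex $\gr_w\Lambda$ is finite-dimensional and lies in degrees $\leq-1$. Since $\Hom(P(i),c_j)=\gr_{j-i}\Lambda$, we get
\[
\Hom(c_i,c_j)=\Fiber(\gr_{j-i}\Lambda\to\gr_{j-i+1}\Lambda).
\]
So for any finite set $I\subset\Z$ the endomorphism algebra of $\bigoplus_{i\in I}c_i$ is coconnective Artinian over $k^I$. Passing to the colimit over $I$, we see that $E(\sigma)$ is an equivalence. Lemma \ref{lem:rees} finishes the proof.
\end{proof}

\subsection{Rotation of a deformed tensor algebra}

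For a functor $F:\cD\to\cC$ between compactly generated categories, consider the gluing whose objects are the triples $(x,y,x\to Fy)$. It is compactly generated, and a triple is compact if and only if $x$ and $y$ are compact \cite[Section 2.1]{LT23}. Morphisms are given by
\begin{equation}\label{eq:hom_gluing}
\Hom((x,y),(x',y'))=\Fiber\big(\Hom(x,x')\oplus\Hom(y,y')\to\Hom(x,Fy')\big).
\end{equation}
The two projections identify $E$ of the gluing with $E(\cC)\oplus E(\cD)$.

\begin{lemma}\label{lem:rotation}
Let $X:\cN\to\cC$ and $Y:\cC\to\cN$ be functors between compactly generated categories, and let $\varphi:XY\to\Sigma\Id_{\cC}$ be a map. Then there is a monad $A$ on $\cN$ such that $\bar A\simeq\Sigma^{-1}YX$ and
\[
\Cone\big(E(\cC)\to E(\cC\la XY,\varphi\ra)\big)\simeq\Sigma\Cone\big(E(\cN)\to E(\Mod_A(\cN))\big).
\]
\end{lemma}

\begin{proof}
On the gluing with objects $(n,c',\beta:n\to Yc')$ define the functor
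\[
H(n,c',\beta)=\Fiber\big(Xn\xto{X\beta}XYc'\xto{\varphi}\Sigma c'\big)\in\cC.
\]
It fits into a cofiber sequence $c'\to H(n,c',\beta)\to Xn$. Let $\cG$ be the gluing along $H$. Its objects are the tuples $(c,n,c',\beta,\alpha)$ with $\alpha:c\to H(n,c',\beta)$, and we abbreviate them as $(c,n,c')$. Consider the functors
\[
\theta(c)=(c,0,c)\ \text{ with }\alpha=\mathrm{id},\qquad \iota(n)=(0,n,0),\qquad j(c)=(0,0,c).
\]
They preserve compact objects. By \eqref{eq:hom_gluing} their right adjoints send $g=(c,n,c')$ to
\[
\theta^Rg=\Fiber(c\to Xn),\qquad \iota^Rg=\Fiber(\beta),\qquad j^Rg=c'.
\]
In particular $\theta$ and $\iota$ are fully faithful, and we have $\theta^R\iota=\Sigma^{-1}X$ and $\iota^R\theta=\Sigma^{-1}Y$.

Let $q:\cG\to\cG'=\cG/\theta(\cC)$ be the quotient functor, so that $q^Rq=\Cone(\theta\theta^R\to\Id)$. The monad of $q\iota$ is
\[
A=\iota^Rq^Rq\iota=\Cone(\Sigma^{-2}YX\to\Id_{\cN}),
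\]
hence $\bar A\simeq\Sigma^{-1}YX$. The localizing subcategory of $\cG'$ generated by the image of $q\iota$ is $\Mod_A(\cN)$.

The quotient of $\cG'$ by this subcategory is the full subcategory of $\cG$ on which $\theta^R$ and $\iota^R$ vanish. These are the objects for which $\beta$ and $c\to Xn$ are isomorphisms. Such an object amounts to $c'\in\cC$ together with a section of $\Fiber(\varphi_{c'})\to XYc'$, that is, a null-homotopy of $\varphi_{c'}$. We obtain a short exact sequence
\begin{equation}\label{eq:ses_rotation}
0\to\Mod_A(\cN)\to\cG'\to\cC\la XY,\varphi\ra\to0.
\end{equation}
Since $j^Rg=c'$, the composition of $qj$ with the last functor in \eqref{eq:ses_rotation} is the free functor.

Under the identification $E(\cG)=E(\cC)\oplus E(\cN)\oplus E(\cC)$ the map induced by $(\theta,\iota,j)$ is unipotent. Therefore $(q\iota,qj)$ induces an equivalence $E(\cN)\oplus E(\cC)\xto{\sim}E(\cG')$. Apply $E$ to \eqref{eq:ses_rotation} and take the cones of the maps from $E(\cN)$ to the first two terms. The result is a cofiber sequence
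\[
\Cone\big(E(\cN)\to E(\Mod_A(\cN))\big)\to E(\cC)\to E(\cC\la XY,\varphi\ra),
\]
as required.
\end{proof}

\subsection{Negligible functors}

\begin{defi}
A left $t$-exact functor $F:\cC\to\cD$ is \emph{negligible} if the following holds. For every category with a $t$-structure $\cB$, all left $t$-exact functors $Q:\cB\to\cC$ and $P:\cD\to\cB$, and every map $\varphi:PFQ\to\Sigma\Id_{\cB}$, the invariant $E$ inverts $\cB\to\cB\la PFQ,\varphi\ra$.
\end{defi}

By definition, a composition of left $t$-exact functors is negligible as soon as one of the factors is.

\begin{lemma}\label{lem:closure}
Negligible functors are closed under filtered colimits and extensions. The identity functor of $D(k)$ is negligible.
\end{lemma}

\begin{proof}
Closure under filtered colimits holds because $T$ and $E$ preserve them.

Let $F_1\to F\to F_2$ be a cofiber sequence with $F_1$ and $F_2$ negligible, and let $P,Q,\varphi$ be as in the definition. Put $G=PFQ$, $G_i=PF_iQ$ and $\cB_1=\cB\la G_1,\varphi|_{G_1}\ra$. Then $E(\cB)\xto{\sim}E(\cB_1)$. By \eqref{eq:filtration} the free functor $\Phi:\cB\to\cB_1$ and the forgetful functor $\Psi$ are both left $t$-exact.

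The tautological null-homotopy on $G_1\Psi$ shows that $\varphi\Psi$ descends to a map $G_2\Psi\to\Sigma\Psi$. Let $\varphi_2:\Phi G_2\Psi\to\Sigma\Id_{\cB_1}$ be its adjoint. For $(c,h)\in\cB_1$, a null-homotopy of $\varphi_2$ at $(c,h)$ is the same as an extension of $h$ to a null-homotopy of $\varphi_c$. Hence
\[
\cB\la G,\varphi\ra\simeq\cB_1\la(\Phi P)F_2(Q\Psi),\varphi_2\ra.
\]
Since $F_2$ is negligible, $E$ inverts the functor from $\cB_1$ to this category. So $F$ is negligible.

Finally, let $Q:\cB\to D(k)$ and $P:D(k)\to\cB$ be left $t$-exact. Lemma \ref{lem:rotation} with $X=P$ and $Y=Q$ gives a monad $A$ on $D(k)$ for which $\bar A=\Sigma^{-1}QP$ has amplitude $\leq-1$. Proposition \ref{prop:base_k} applies to this monad.
\end{proof}

\begin{lemma}\label{lem:monad}
Let $A$ be a monad on $\cC$ such that $\bar A$ is negligible and has amplitude $\leq-1$. Then $E(\cC)\xto{\sim}E(\Mod_A(\cC))$.
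\end{lemma}

\begin{proof}
Consider the categories $\cC_i$ from \eqref{eq:approximation}. Call an endofunctor \emph{good} if it is negligible and has amplitude $\leq-1$. Good functors are closed under extensions and filtered colimits, and under composition with left $t$-exact functors. It suffices to prove that every $\bar A_i$ is good. Indeed, then $E$ inverts each $\cC_i\to\cC_{i+1}$, and we can pass to the colimit.

The case $i=0$ is the assumption. Suppose that $G=\bar A_i$ is good. Let $\Phi:\cC_i\to\cC_{i+1}$ and $\Psi$ be the free and forgetful functors, and put $T=\Psi\Phi$. Both $\Phi$ and $\Psi$ are left $t$-exact. The map $T\to A_i$ is the identity on $\Fil_1$, so
\[
\Psi\bar A_{i+1}\Phi=\Cone(T\to A_i)\simeq\Sigma(T/\Fil_1).
\]
By \eqref{eq:filtration} this functor has an exhaustive filtration with subquotients $(\Sigma G)\circ G^{\circ(m-1)}$, $m\geq2$. As $\Sigma G$ is left $t$-exact, the subquotients are good. Hence $\Psi\bar A_{i+1}\Phi$ is good.

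The identity of $\cC_{i+1}$ is the realization of the bar construction $[n]\mapsto\Phi T^{\circ n}\Psi$. The skeletal filtration has subquotients $\Phi W_n\Psi$, where $W_n=(\Sigma\bar T)^{\circ n}$. The functors $W_n$ are left $t$-exact, because $\bar T$ has amplitude $\leq-1$ by \eqref{eq:filtration}. Applying this filtration on both sides of $\bar A_{i+1}$, we see that $\bar A_{i+1}$ is obtained by extensions and sequential colimits from the functors
\[
\Phi W_n(\Psi\bar A_{i+1}\Phi)W_{n'}\Psi,\qquad n,n'\geq0.
\]
These are good, hence so is $\bar A_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:desuspension}
If $F$ is left $t$-exact and $\Sigma^{-1}F$ is negligible, then $F$ is negligible.
\end{lemma}

\begin{proof}
Given $P,Q,\varphi$, apply Lemma \ref{lem:rotation} with $X=PFQ$ and $Y=\Id_{\cB}$. We get a monad $A$ on $\cB$ with $\bar A=P(\Sigma^{-1}F)Q$. This functor is negligible and has amplitude $\leq-1$, so Lemma \ref{lem:monad} applies.
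\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reduction}]
Let $\cC$ be $t$-smooth. By Lemma \ref{lem:closure} the functor $\Sigma^{-d}\Id_{\cC}$ is negligible for some $d\geq0$. Applying Lemma \ref{lem:desuspension} $d$ times, we find that $\Id_{\cC}$ is negligible. Then every left $t$-exact endofunctor of $\cC$ is negligible, and the theorem follows from Lemma \ref{lem:monad}.
\end{proof}

\section{Koszul duality for motives}\label{sec:duality}

In this section we prove Theorem \ref{th:duality_intro}. Let $A$ be an Artinian algebra over $\bK$ of either kind. Let $C_n\subset\Barc A$ be the subcoalgebra of words of length $\leq n$, which is finite-dimensional, and put $B_n=\Omega C_n$. By \ref{K1} we have $A\simeq\colim_nB_n$ as augmented algebras.

Let $\cP_n\subset\Perf(B_n^{op})$ be the thick subcategory generated by $\bK$. By \ref{K2} we have $\cP_n\simeq\Perf(A_n^!)$, where $A_n^!$ is $C_n^*$ or its opposite. If $A_+$ lies in degrees $\geq0$, then the augmentation ideal of $C_n^*$ lies in degrees $\leq-1$. If $A_+$ lies in degrees $\leq-1$, then this ideal lies in degrees $\geq0$. In both cases it is nilpotent. So \emph{the algebras $A_n^!$ are Artinian of the kind opposite to that of $A$}.

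\begin{prop}\label{prop:koszul}
Let $N\in\Mot$.
\begin{enumerate}
\item\label{koszul1} If $KH_N$ inverts $\bK\to A_n^!$ for all $n$, then $KH^N$ inverts $\bK\to A$.
\item\label{koszul2} If $KH^N$ inverts $\bK\to A_n^!$ for all $n$, then $KH_N$ inverts $\bK\to A$.
\end{enumerate}
\end{prop}

Theorem \ref{th:duality_intro} follows by applying this proposition to algebras $A$ of both kinds.

For the proof we use the pairing
\[
\ev:\cP_n\otimes\Perf(B_n)\to\Perf(k),\qquad (p,x)\mapsto p\otimes_{B_n}x.
\]
Let $\varepsilon:\Perf(B_n)\to\Perf(\bK)$ be extension of scalars along the augmentation. Let $u:\Perf(\bK)\to\cP_n$ be restriction of scalars along the augmentation; it corresponds to the unit $\bK\to A_n^!$. Denoting by $\ev_{\bK}$ the pairing given by $\otimes_{\bK}$, we have
\begin{equation}\label{eq:ev_augmentation}
\ev\circ(u\otimes1)\simeq\ev_{\bK}\circ(1\otimes\varepsilon).
\end{equation}

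\begin{lemma}\label{lem:trace_class}
For every $n$ there exist $m\geq n$ and an object $c\in\Perf(B_m)\otimes\cP_n$ such that the transition functor $t:\Perf(B_n)\to\Perf(B_m)$ is isomorphic to $(1\otimes\ev)\circ(c\otimes1)$.
\end{lemma}

\begin{proof}
We first check that every right $B_n$-module obtained by restriction from an $A$-module with finite-dimensional homology lies in $\cP_n$.

If $A$ is connective, then so is $B_n$. The Postnikov filtration reduces the claim to finite-dimensional $H_0(A)$-modules, and these are finite extensions of $\bK$-modules.

If $A$ is coconnective, then the augmentation ideal of $B_n$ lies in degrees $\leq-1$. Let $Z$ be a dg $B_n$-module with finite-dimensional homology, and let $j$ be the largest degree with $H_j(Z)\neq0$. Choose a $\bK$-linear splitting $Z_j=L\oplus H\oplus d(Z_{j+1})$, where the last two summands span the cycles. Then $Z'=Z_{<j}\oplus L$ and $Z''=Z'\oplus H$ are dg submodules. The inclusion $Z''\to Z$ is a quasi-isomorphism, the quotient $Z''/Z'=H$ is a $\bK$-module, and $H_*(Z')=H_{<j}(Z)$. The claim follows by induction on $\dim H_*(Z)$.

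Now consider $A$ as an $(A,B_n)$-bimodule. It is perfect over $A$ and $B_n$ is smooth, so it is a compact object of $D(A\otimes B_n^{op})$. Its bar resolution as a left $A$-module exhibits it as a colimit of the bimodules $A\otimes_kA^{\otimes r}\otimes_kA$, with $B_n$ acting on the last factor. By the claim it therefore belongs to the localizing subcategory generated by the compact object $A\otimes_k\bK$. Being compact, it belongs to the thick subcategory generated by $A\otimes_k\bK$ \cite{Nee92}, which is $\Perf(A)\otimes\cP_n$.

Since $\Perf(A)\simeq\colim_m\Perf(B_m)$, this object lifts to some $c\in\Perf(B_m)\otimes\cP_n$. The two perfect $(B_m,B_n)$-bimodules $c$ and $B_m$ become isomorphic after extension of scalars to $A$. So they are isomorphic after increasing $m$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:koszul}]
We use the same symbols for functors and for the induced maps of motives. The augmentations give compatible splittings $\cU(B_n)=\cU(\bK)\oplus M_n$, where $M_n=\Fiber(\varepsilon)$. We have $\cU(A)=\cU(\bK)\oplus M$ with $M=\colim_nM_n$. Fix $n$, and let $m$ and $c$ be as in Lemma \ref{lem:trace_class}; they do not depend on $N$. By \ref{M1} the object $c$ defines a map $c:\one\to\cU(B_m)\otimes\cU(\cP_n)$.

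\ref{koszul1} Take any $f:\cU(B_m)\to N$, and put $x=(f\otimes1)\circ c:\one\to N\otimes\cU(\cP_n)$. By Lemma \ref{lem:trace_class} we have
\[
f\circ t=(1\otimes\ev)\circ(x\otimes1).
\]
By assumption $x=(1\otimes u)\circ x'$ for some $x':\one\to N\otimes\cU(\bK)$. Then \eqref{eq:ev_augmentation} shows that $f\circ t$ factors through $\varepsilon$, so it vanishes on $M_n$.

Every map $M_m\to N$ extends to $\cU(B_m)$, and the assumption is invariant under shifts of $N$. Hence the map $\Hom(M_m,N)\to\Hom(M_n,N)$ is zero on all homotopy groups. The Milnor exact sequence gives $\Hom(M,N)=0$.

\ref{koszul2} Take any $y:\one\to M_n\otimes N\to\cU(B_n)\otimes N$, and put
\[
y^{\sharp}=(\ev\otimes1)\circ(1\otimes y):\cU(\cP_n)\to N.
\]
Since $(\varepsilon\otimes1)\circ y=0$, formula \eqref{eq:ev_augmentation} gives $y^{\sharp}\circ u=0$. By assumption $y^{\sharp}=0$. By Lemma \ref{lem:trace_class} we have $(t\otimes1)\circ y=(1\otimes y^{\sharp})\circ c=0$.

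Shifting $N$, we conclude that $KH(M_n\otimes N)\to KH(M_m\otimes N)$ is zero on all homotopy groups. As $KH$ preserves colimits, $KH(M\otimes N)=0$.
\end{proof}

For an Artinian algebra $A$ over $\bK$ put $\widetilde{\cU}(A)=\Cone(\cU(\bK)\to\cU(A))$.

\begin{cor}\label{cor:orthogonality}
\begin{enumerate}
\item\label{orth1} If $N$ is weakly geometric, then $KH_N$ is nil-invariant, and $\Hom(\widetilde{\cU}(\Lambda),N)=0$ for every coconnective Artinian $\Lambda$.
\item\label{orth2} If $\cT\in\Cat_k$ has a bounded $t$-structure, then $KH_{\cU(\cT)}$ satisfies d\'evissage, and $\Hom(\widetilde{\cU}(R),\cU(\cT))=0$ for every connective Artinian $R$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{th:duality_intro} it suffices to prove the first assertion of each part.

\ref{orth1} By \ref{M1} the motives $N$ for which $KH_N$ is nil-invariant form a localizing subcategory. It contains $\cU(W)$ for every connective $W$, by \ref{M2} applied to $R\otimes W\to\bK\otimes W$.

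\ref{orth2} The functor $\Perf(\bK)\otimes\cT\to\Perf(\Lambda)\otimes\cT$ is fully faithful on the heart, and its image generates the target. By \cite{BL} the target has a bounded $t$-structure for which this functor is $t$-exact, and its heart is generated under extensions by the heart of the source. The theorem of the heart and d\'evissage for $KH$ \cite{E26} show that the functor induces an equivalence on $KH$.
\end{proof}

\section{D\'evissage for motives}\label{sec:devissage}

\begin{theo}\label{th:main}
Let $\cC\to\cD$ be a coconnective extension of a $t$-smooth category, and put $M=\Cone(\cU(\cC)\to\cU(\cD))$.
\begin{enumerate}
\item\label{main1} We have $\Hom(M,N)=0$ whenever $KH_N$ is nil-invariant, in particular for every weakly geometric $N$.
\item\label{main2} We have $M=0$ if and only if $KH_M$ is nil-invariant.
\item\label{main3} If $\cU(\cC)$ and $\cU(\cD)$ are weakly geometric, then $E(\cC)\xto{\sim}E(\cD)$ for every finitary $\A^1$-invariant localizing invariant $E$.
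\end{enumerate}
\end{theo}

\begin{proof}
Suppose that $KH_N$ is nil-invariant. The functor $KH^N$ is a finitary localizing invariant with values in the opposite of the category of spectra. It satisfies d\'evissage by Theorem \ref{th:duality_intro}, so it inverts $\cC\to\cD$ by Theorem \ref{th:reduction}. Together with Corollary \ref{cor:orthogonality}\ref{orth1} this proves \ref{main1}.

For the non-trivial direction of \ref{main2}, take $N=M$ in \ref{main1}: the identity of $M$ is zero. In the situation of \ref{main3} the motive $M$ is weakly geometric, so $M=0$ by \ref{main2} and Corollary \ref{cor:orthogonality}\ref{orth1}.
\end{proof}

\subsection{Abelian categories and hearts}

\begin{cor}\label{cor:small}
Let $F:\cT\to\cT'$ be a functor in $\Cat_k$ whose image generates $\cT'$ as a thick subcategory. Suppose that $\cT$ has a bounded $t$-structure, that $\Ind(\cT)$ is $t$-smooth, and that $F$ is fully faithful on $\cT^{\heartsuit}$. If $\cU(\cT)$ and $\cU(\cT')$ are weakly geometric, then $\cU(F)$ is an equivalence.
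\end{cor}

\begin{proof}
It suffices to show that $\Ind(F)$ is a coconnective extension; we recall the argument from \cite{BL}. Let $A$ be its monad, and let $x,y\in\cT^{\heartsuit}$. The map $\Hom(x,y)\to\Hom(Fx,Fy)$ is bijective on $\pi_i$ for $i\geq0$. It is injective on $\pi_{-1}$, since a splitting of the image of an extension in $\cT^{\heartsuit}$ lifts by full faithfulness. So $\Hom(x,\bar Ay)$ lies in degrees $\leq-1$ for all $x$, which means that $\bar Ay\in\Ind(\cT)_{\leq-1}$. Finally, $\Ind(\cT)_{\leq0}$ is generated under extensions and filtered colimits by the objects $\Sigma^{-i}y$ with $i\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:devissage_intro}]
Apply Corollary \ref{cor:small} to $D^b(\cB)\to D^b(\cA)$. The source is $t$-smooth by Proposition \ref{prop:t_smooth}, and both motives are weakly geometric by \ref{M3}.
\end{proof}

Corollary \ref{cor:small} also gives a theorem of the heart. Let $\cT'$ have a bounded $t$-structure whose heart $\cA$ has finite global dimension. If $D^b(\cA)$ is smooth and $\cU(\cT')$ is weakly geometric, then $\cU(\cA)\xto{\sim}\cU(\cT')$.

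\begin{example}
Let $\cA$ be the category of finite-dimensional representations of a unipotent algebraic group in characteristic zero. Or let $k=\mathbb{F}_p$, and let $\cA$ be the category of finite-dimensional continuous representations of a pro-$p$ group of finite cohomological dimension. In both cases $\cA$ has finite global dimension and its only simple object is $k$. Hence $\cU(\cA)\simeq\one$.
\end{example}

\subsection{Hypersurfaces and filtered algebras}

\begin{proof}[Proof of Theorem \ref{th:gysin_intro}]
Put $B=A/\lambda$, and let $\cD$ be the kernel of the quotient functor $D(A)\to D(A[\lambda^{-1}])$. It consists of the complexes with $\lambda$-power torsion homology. The $A$-module $B$ is perfect and lies in $\cD$. It generates $\cD$, because $\Hom_A(B,Z)=0$ means that $\lambda$ acts invertibly on $H_*(Z)$. So there is a cofiber sequence
\[
\cU(\cD)\to\cU(A)\to\cU(A[\lambda^{-1}]),
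\]
and $\cU(\cD)$ is weakly geometric.

The restriction functor $D(B)\to\cD$ preserves compact objects, and its image generates $\cD$. Its monad sends a dg $B$-module $Z$ to $\Hom_A(B,Z)$. The underlying complex of the latter is the fiber of $\lambda=0:Z\to Z$, so the cone of the unit has underlying complex $\Sigma^{-1}Z$. Thus $D(B)\to\cD$ is a coconnective extension. By Proposition \ref{prop:t_smooth}\ref{smooth_ring} and Theorem \ref{th:main} we get $\cU(B)\xto{\sim}\cU(\cD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:filtered_intro}]
We use the notation of Lemma \ref{lem:rees}. The functor $\sigma$ factors as
\[
\bigoplus_{\Z}\Perf(F_0A)\to D^{\gr}(\gr A)^{\omega}\to\cK.
\]
The first functor is the inclusion of the components of an infinite semi-orthogonal decomposition, so $\cU$ inverts it. In particular the motive of the middle category is weakly geometric. The motive of $\cK$ is weakly geometric by \eqref{eq:rees}, since $\cU(\cG)=\bigoplus_{\Z}\cU(F_0A)$.

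The second functor is restriction of scalars along the quotient of the Rees algebra by the central non-zero-divisor $\lambda$. The computation in the previous proof, with gradings added, shows that it induces a coconnective extension $D^{\gr}(\gr A)\to\Ind(\cK)$. The source is $t$-smooth by Proposition \ref{prop:t_smooth}\ref{smooth_ring}. By Theorem \ref{th:main} the map $\cU(\sigma)$ is an equivalence, and Lemma \ref{lem:rees} applies.
\end{proof}

\begin{example}
For a finite-dimensional Lie algebra $\mathfrak{g}$ and for the Weyl algebra $A_n$ we get $\cU(U\mathfrak{g})\simeq\one\simeq\cU(A_n)$. Suppose that $k$ has characteristic zero. Then the algebra of differential operators on a smooth affine variety $X$ has motive $\cU(X)$, and a symplectic reflection algebra of a finite group $\Gamma$ has motive $\cU(k[\Gamma])$. Since $\cU$ is monoidal, these equivalences persist after tensoring with any dg category.
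\end{example}

\section{Sharpness of the assumptions}\label{sec:sharpness}

\subsection{Smoothness and homotopy invariance}

The $\A^1$-invariance of $E$ is necessary. For example, Hochschild homology does not invert the functor from $\Perf(k)$ to the category of perfect $k[x]$-modules supported at the origin. The next example shows that regularity cannot replace smoothness.

\begin{example}\label{ex:imperfect}
Let $k$ have characteristic $p$, and let $a\in k$ be an element which is not a $p$-th power. Take $A=k[x]$ and $\lambda=x^p-a$, so that $l=A/\lambda$ is a field. Let $\cA$ be the category of finitely generated $\lambda$-power torsion $A$-modules, and let $\cB\subset\cA$ be the category of finite-dimensional $l$-vector spaces. Both have finite global dimension.

Take $E=KH(-\otimes_kl)$ and put $y=x-a^{1/p}$. The map $\pi_0E(\cB)\to\pi_0E(\cA)$ goes from $KH_0(l[y]/y^p)\cong\Z$ to $K_0$ of the category of nilpotent $l[y]$-modules, which is also $\Z$. It sends the generator to a module of length $p$. So the conclusions of Theorems \ref{th:devissage_intro} and \ref{th:gysin_intro} fail.
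\end{example}

\subsection{Infinite global dimension}

The duality shows that the unrestricted motivic forms of d\'evissage and of nil-invariance are equivalent to each other.

\begin{cor}\label{cor:equivalence}
For a field $k$ the following are equivalent.
\begin{enumerate}
\item\label{eq1} Every finitary $\A^1$-invariant localizing invariant inverts all coconnective extensions of $t$-smooth categories.
\item\label{eq2} Every finitary $\A^1$-invariant localizing invariant is nil-invariant on connective Artinian algebras.
\item\label{eq3} Question \ref{ques:main} has a positive answer for all $R$ and $\Lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $KH(\widetilde{\cU}(R))=0$ and $KH(\widetilde{\cU}(\Lambda))=0$ by Corollary \ref{cor:orthogonality}. Hence \ref{eq3} says that $KH(\widetilde{\cU}(R)\otimes\widetilde{\cU}(\Lambda))=0$ for all $R$ and $\Lambda$. This follows from either of \ref{eq1} and \ref{eq2}.

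Conversely, assume \ref{eq3}. For $N=\widetilde{\cU}(\Lambda)$ the invariant $KH_N$ is nil-invariant, so $\Hom(N,N)=0$ by Theorem \ref{th:duality_intro}(i). Thus $\cU$ satisfies d\'evissage, and \ref{eq1} follows from Theorem \ref{th:reduction}. For $N=\widetilde{\cU}(R)$ the invariant $KH_N$ satisfies d\'evissage, so $\Hom(N,N)=0$ by Theorem \ref{th:duality_intro}(ii). This gives \ref{eq2}.
\end{proof}

By Corollary \ref{cor:orthogonality}, these conditions hold if $\Mot$ is generated by the motives of connective algebras, or by the motives of categories with bounded $t$-structures. Efimov \cite{E25} showed that connective algebras do not generate the category of localizing motives before $\A^1$-localization. We do not know whether either family generates $\Mot$.

\end{document}
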